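\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\s{\mathfrak{s}}
\def\HF{\widehat{HF}}
\def\Spinc{\mathrm{Spin}^c}

\numberwithin{equation}{section}

\title{Two-handle cobordisms and the tau-invariant of cable knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hom's formula for the concordance invariant $\tau$ of a cable knot. It comes from attaching a pair of $2$-handles, one along the cable and one along its companion, in both possible orders. No bordered Floer homology or immersed curves are used, and no part of the knot Floer complex of the cable is computed. Hom's formula for $\varepsilon$ of a cable follows as well.
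\end{abstract}

\maketitle

\section{Introduction}

The Alexander polynomial of a cable knot can be read off from that of its companion. For the concordance invariant $\tau$ of Ozsv\'ath and Szab\'o \cite{OS4ball}, one more piece of information about the companion is needed. Hom \cite{Hom} identified it as an invariant $\varepsilon(K)\in\{-1,0,1\}$, and proved the resulting cabling formula with bordered Heegaard Floer homology. In this paper, we derive her formula from general properties of cobordism maps.

Let $K_{p,q}$ be the cable of $K\subset S^3$ that winds $p$ times along the Seifert longitude and $q$ times along the meridian, and let $T_{p,q}$ be the corresponding torus knot. Throughout, $p>1$, and $q$ is prime to $p$ unless we say otherwise.

\begin{Theorem}[{Hom \cite[Theorem 1]{Hom}}]
\label{thm:main}
For every knot $K\subset S^3$, the following hold.
\begin{enumerate}
\item If $\varepsilon(K)=1$, then $\tau(K_{p,q})=p\tau(K)+\frac{(p-1)(q-1)}{2}$.
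\item If $\varepsilon(K)=-1$, then $\tau(K_{p,q})=p\tau(K)+\frac{(p-1)(q+1)}{2}$.
\item If $\varepsilon(K)=0$, then $\tau(K)=0$ and $\tau(K_{p,q})=\tau(T_{p,q})$. This common value is $\frac{(p-1)(q+1)}{2}$ for $q<0$ and $\frac{(p-1)(q-1)}{2}$ for $q>0$.
\end{enumerate}
\end{Theorem}

\noindent A brief additional argument recovers the companion result, which is needed for iterated cables.

\begin{Theorem}[{Hom \cite[Theorem 2]{Hom}}]
\label{thm:ep}
If $\varepsilon(K)\neq0$, then $\varepsilon(K_{p,q})=\varepsilon(K)$. If $\varepsilon(K)=0$, then $\varepsilon(K_{p,q})=\varepsilon(T_{p,q})$, which is $0$ for $|q|=1$ and the sign of $q$ otherwise.
\end{Theorem}

Theorem \ref{thm:main} completed a line of work begun by Hedden \cite{Hedden}, who used Heegaard diagrams to bound $\tau(K_{p,pn+1})$ above and below. Van Cott \cite{VanCott} extended his bounds to all cables by band moves, and Petkova \cite{Petkova} treated thin companions. Hom's proof locates a generator in a bordered tensor product and computes its Alexander grading from periodic domains. The simplest later proof known to us is that of Hanselman and Watson \cite{HW}. Their final step takes only a few lines, but it rests on their cabling theorem for immersed curves, and so on bordered Floer homology, its interpretation by curves, and the calculation of a bordered trimodule. Chen, Zemke and Zhou \cite{CZZ} recover the formula from their description of L-space satellite operators. Both of these approaches determine much more about the cable than $\tau$.

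Our proof works only with numerical invariants. The invariant $\nu'(K)$, equal to $\tau(K)-1$ when $\varepsilon(K)=1$ and to $\tau(K)$ otherwise, decides which $2$-handle attachments along $K$ induce non-zero maps on $\HF$. We attach $2$-handles along both $K$ and $K_{p,q}$, where $q=pn+1$. If the cable goes first, the second handle just removes a lens space summand, and its map is injective. Vanishing for $K$ therefore forces vanishing for the cable, which gives
\[
\nu'(K_{p,q})\leq p\nu'(K)+\tfrac{(p-1)(q+1)}{2}\qquad\text{for } q=pn+1\ll0.
\]
Together with band moves, this one inequality yields the bounds of Hedden and Van Cott and both cases $\varepsilon(K)=\pm1$. The case $\varepsilon(K)=0$ also uses a disk bounded by $K_{p,-1}$ in the trace of $0$-surgery on $K$. The deepest result that we quote is the integer surgery formula \cite{OSinteger}. We assume nothing about the Floer homology of satellites, and use only definitions from \cite{Hom}.

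Several ingredients are borrowed. The closest earlier argument is Wu's \cite{Wu}, which computes $\nu^+$ of sufficiently positive cables from the correction terms of the same reducible surgery. The criterion for a $2$-handle map to vanish is due to Hayden, Mark and Piccirillo \cite[Proposition 4.2]{HMP}, building on Mark and Tosun \cite{MT}; see also \cite{HomWan}. We include a direct proof of it. The band moves are Van Cott's, and the device of passing to $K\#K$ to remove an error of one appears in \cite{OS4ball}. Detecting $\varepsilon$ by $\tau$ of $2$-cables is Hom's idea, also used by Eldridge \cite{Eldridge} to extend her formulas to braided satellites.

\vspace{.3cm}
\noindent\textbf{Organization.} Section \ref{sec:background} lists the results that we quote. Section \ref{sec:epsilon} recalls $\varepsilon$ and proves the vanishing criterion. Section \ref{sec:handles} contains the two handle arguments. We prove Theorem \ref{thm:main} in Section \ref{sec:pq} and Theorem \ref{thm:ep} in Section \ref{sec:epsilonpq}. All Floer groups have coefficients in $\F=\Z/2\Z$.

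\section{An overview of knot Floer homology and cobordism maps}
\label{sec:background}

\subsection{The knot Floer complex}
Let $C=CFK^\infty(K)$, with its two filtrations $i$ and $j$ \cite{OSknots,R}, and write $C\{S\}$ for the subquotient supported in a region $S$ of the $(i,j)$-plane. Up to filtered homotopy equivalence, $C$ is unchanged by exchanging $i$ and $j$, and the complex of the mirror $\overline K$ is dual to $C$ \cite[Section 3.5]{OSknots}. Multiplication by $U$ translates $C$ along the diagonal. Each row and each column has homology $\F$.

The invariant $\tau(K)$ is the least $s$ for which $C\{i=0,\,j\leq s\}$ carries the generator of $H_*(C\{i=0\})$. By \cite{OS4ball}, it is additive under connected sum, it changes sign under mirroring, and
\begin{equation}
\label{eq:genus}
|\tau(J)-\tau(J')|\leq g
\end{equation}
whenever the knots $J$ and $J'$ are joined by a connected oriented cobordism of genus $g$ in $S^3\times[0,1]$. A sequence of $2g$ oriented band moves gives such a cobordism.

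Set $A_s=C\{\max(i,j-s)=0\}$ and $A'_s=C\{\min(i,j-s)=0\}$. There are chain maps
\begin{align*}
v_s&\colon A_s\to C\{i=0\}, & v'_s&\colon C\{i=0\}\to A'_s,\\
h_s&\colon A_s\to C\{j=s\}, & h'_s&\colon C\{j=s\}\to A'_s,
\end{align*}
each of which is the identity at the lattice points shared by its source and target, and zero elsewhere. Let
\[
I_s=\{(v_{s*}\xi,\,h_{s*}\xi)\mid \xi\in H_*(A_s)\}\subset\F\oplus\F.
\]
By the symmetry of $C$, exchanging the two coordinates takes $I_s$ to $I_{-s}$.

\subsection{Cobordism maps}
A cobordism $W$ from $Y_0$ to $Y_1$ with a $\Spinc$ structure $\s$ induces a map $F_{W,\s}\colon\HF(Y_0,\s)\to\HF(Y_1,\s)$; we keep the name $\s$ for all restrictions of $\s$. (The definition involves an arc joining basepoints. Its choice is immaterial when $W$ is simply connected, and in (F3) it runs along the connected sum region.) Let $W_n(K)$ be the cobordism from $S^3$ to $S^3_n(K)$ given by an $n$-framed $2$-handle along $K$. We use four standard facts.

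\begin{itemize}
\item[(F1)] \emph{Composition} \cite[Theorem 3.4]{OStriangles}. If $W=W_1\cup_YW_2$ and $\s$ is determined by its restrictions to $W_1$ and $W_2$, then $F_{W,\s}=F_{W_2,\s}\circ F_{W_1,\s}$. The hypothesis is automatic when $b_1(Y)=0$.

\item[(F2)] \emph{Duality} \cite[Theorem 3.5]{OStriangles}. Turning $W$ around, so that it runs from $-Y_1$ to $-Y_0$, replaces $F_{W,\s}$ by its transpose.

\item[(F3)] \emph{Connected sums} (see \cite[Theorem 3.2]{HR}). Let $Z_0$ be a $2$-handle cobordism from $Y_0$ to $Y_1$, and let $Z$ be the cobordism from $M\#Y_0$ to $M\#Y_1$ given by the same handle. Under the K\"unneth isomorphisms, $F_{Z,\s}=\mathrm{id}\otimes F_{Z_0,\s}$.

\item[(F4)] \emph{Surgery} \cite[Theorem 1.1 and Section 4]{OSinteger}. Let $n\in\Z$, and let $a$ generate $H_2(W_n(K))$. Let $\beta_s\in\HF(S^3_n(K))$ be the image of the generator of $\HF(S^3)$ under $F_{W_n(K),\s}$, where $\langle c_1(\s),a\rangle+n=2s$. Then the linear relations among the $\beta_s$ are spanned by
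\[
x\beta_t+y\beta_{t+n}=0,\qquad t\in\Z,\quad (x,y)\in I_t.
\]
\end{itemize}

\noindent In its usual form, stated for $\HF$ and all $n$ in \cite[Section 4.1]{HMP}, the surgery formula identifies $\HF(S^3_n(K))$ with the homology of the cone of a map $\bigoplus A_t\to\bigoplus B_t$. Here $B_t\simeq\widehat{CF}(S^3)$, the complex $A_t$ maps to $B_t$ by $v_t$ and to $B_{t+n}$ by $h_t$, and $\beta_s$ is the image of the generator of $H_*(B_s)$. Statement (F4) is read off from the long exact sequence of this cone.

\section{The invariant $\varepsilon(K)$ and $2$-handle maps}
\label{sec:epsilon}

\begin{definition}[\cite{OSrational,Hom}]
Let
\[
\nu(K)=\min\{s\mid v_{s*}\neq0\},\qquad \nu'(K)=\max\{s\mid v'_{s*}\neq0\},
\]
and $\varepsilon(K)=2\tau(K)-\nu(K)-\nu'(K)$.
\end{definition}

\noindent Dualizing $C$ exchanges $v_s$ with $v'_{-s}$. Hence $\nu'(\overline K)=-\nu(K)$ and $\varepsilon(\overline K)=-\varepsilon(K)$. All of these invariants vanish for the unknot. In the rest of this section, we often drop $K$ from the notation.

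\begin{lemma}
\label{lem:I}
For every knot, the following hold.
\begin{enumerate}
\item Some vector in $I_s$ has first coordinate $1$ if and only if $s\geq\nu$, and $(1,0)\in I_s$ if and only if $s>\nu'$.
\item $\nu'\leq\tau\leq\nu\leq\nu'+1$.
\item If $\nu=\nu'$, then $\tau=0$ and $I_0$ is spanned by $(1,1)$.
\end{enumerate}
In particular, $\varepsilon=1$ exactly when $\nu'=\tau-1$, and $\varepsilon=0$ exactly when $\nu=\nu'=\tau=0$.
\end{lemma}

\begin{proof}
The sequence of complexes
\[
0\longrightarrow A_s\xrightarrow{(v_s,h_s)}C\{i=0\}\oplus C\{j=s\}\xrightarrow{v'_s+h'_s}A'_s\longrightarrow0
\]
is exact at each lattice point. So $v'_{s*}=0$ if and only if $(1,0)\in I_s$, and consequently $v_{s*}$ and $v'_{s*}$ never both vanish. By the definition of $\tau$, we have $v_{s*}=0$ for $s<\tau$ and $v'_{s*}=0$ for $s>\tau$. This proves (1) and (2).

If $\nu=\nu'$, then both equal $\tau$, and (1) shows that $\tau$ is the one value of $s$ for which $I_s$ is spanned by $(1,1)$. By symmetry, $-\tau$ is also such a value, so $\tau=0$.
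\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition 4.2]{HMP}}]
\label{prop:criterion}
Let $a$ generate $H_2(W_n(K))$. Then $F_{W_n(K),\s}\neq0$ if and only if
\[
|\langle c_1(\s),a\rangle|+n\leq2\nu'(K).
\]
\end{proposition}

\begin{proof}
In the notation of (F4), we must show that $\beta_s\neq0$ exactly when $s$ lies in $S=\{s\mid n-\nu'\leq s\leq\nu'\}$. If $s>\nu'$, then $(1,0)\in I_s$. If $s<n-\nu'$, then $(0,1)\in I_{s-n}$ by symmetry. In either case, $\beta_s=0$.

For the converse, it suffices to check that the assignment $\beta_s\mapsto1$ for $s\in S$, $\beta_s\mapsto0$ for $s\notin S$, respects each relation $x\beta_t+y\beta_{t+n}=0$. If $\nu=\nu'$ and $t=0$, then $x=y$, and $0\in S$ if and only if $n\in S$. In every other case, Lemma \ref{lem:I} shows that $x=1$ forces $t>\nu'$, and symmetrically that $y=1$ forces $t+n<n-\nu'$. The relation then involves no index in $S$.
\end{proof}

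\section{Bounds on $\nu'$ for $(p,pn\pm1)$-cables}
\label{sec:handles}

The following proposition is the heart of the proof.

\begin{proposition}
\label{prop:upper}
Let $q=pn+1$, where $n<0$ and $n\leq2\nu'(K)+1$. Then
\[
\nu'(K_{p,q})\leq p\nu'(K)+\tfrac{(p-1)(q+1)}{2}.
\]
\end{proposition}

\begin{proof}
Let $N$ be a tubular neighborhood of $K$, with meridian $\mu$ and Seifert longitude $\lambda$. Place $J=K_{p,q}$ on $\partial N$, in the class $p\lambda+q\mu$; the framing that $\partial N$ induces on $J$ is $pq$. Form $W$ from $S^3\times[0,1]$ by attaching an $n$-framed $2$-handle along $K$ and a $pq$-framed $2$-handle along $J$. These handles give a basis $a,\sigma$ of $H_2(W)$ with
\[
a^2=n,\qquad a\cdot\sigma=q,\qquad \sigma^2=pq.
\]
The classes orthogonal to $\sigma$ are the multiples of $b=\sigma-pa$, and $b^2=-p$.

Put $k=2\nu'(K)+2-n\geq1$. Since $k\equiv n$ and $p(k-1)\equiv pq$ modulo $2$, there is a $\Spinc$ structure $\s$ on $W$ with
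\[
\langle c_1(\s),a\rangle=k,\qquad\langle c_1(\s),\sigma\rangle=p(k-1),\qquad\text{and so}\qquad\langle c_1(\s),b\rangle=-p.
\]

First attach the handle along $K$. Since $k+n>2\nu'(K)$, Proposition \ref{prop:criterion} gives $F_{W_n(K),\s}=0$. Hence $F_{W,\s}=0$ by (F1).

Now attach the handles in the other order, writing $W=W_{pq}(J)\cup Z$. We claim that $F_{Z,\s}$ is injective. In $S^3_{pq}(J)$, two meridian disks of the surgery solid torus cap off the annulus $\partial N-\mathrm{nbd}\,J$ to a sphere. This sphere gives the familiar splitting $S^3_{pq}(J)=M\#L$ of \cite{Gordon}. Here $M=S^3_{q/p}(K)$, and $L$ is the lens space of order $p$ obtained from $N$ by gluing on a solid torus with meridian $J$.

The handle of $Z$ is attached along the core of $N$, inside the summand $L$. It replaces $N$ by a solid torus $N'$ whose meridian $\lambda+n\mu$ meets $J$ once. Thus it defines a cobordism $Z_0$ from $L$ to $S^3$, and its belt circle, the core of the Heegaard solid torus $N'$, is an unknot $O$. Turned around, $Z_0$ is therefore $W_m(O)$ with $|m|=p$. A generator of $H_2(Z_0)$ gives a class in $H_2(W)$ that has square $m$ and is orthogonal to $\sigma$. So this class is $\pm b$, and $m=-p$. Since
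\[
|\langle c_1(\s),b\rangle|-p=0=2\nu'(O),
\]
Proposition \ref{prop:criterion} and (F2) show that $F_{Z_0,\s}\neq0$. As $\HF(L,\s)\cong\F$, this map is injective, and the claim follows from (F3).

By (F1), we have $0=F_{W,\s}=F_{Z,\s}\circ F_{W_{pq}(J),\s}$, so $F_{W_{pq}(J),\s}=0$. Proposition \ref{prop:criterion} now gives $p(k-1)+pq>2\nu'(J)$. Both sides are even, so
\[
2\nu'(J)\leq p(k-1)+pq-2=2p\nu'(K)+(p-1)(q+1).\qedhere
\]
\end{proof}

For any integer $q$, the knot or link $K_{p,q}$ consists of $p$ Seifert-framed parallel copies of $K$ with the braid $\delta^q$ inserted, where $\delta$ is the product of the $p-1$ standard generators of the braid group. One oriented band move inserts or deletes one generator. Hence $K_{p,q}$ and $K_{p,q+1}$ differ by $p-1$ band moves.

\begin{proposition}
\label{prop:lower}
If $\nu'(K)\geq0$, then $\nu'(K_{p,\pm1})\geq0$.
\end{proposition}

\begin{proof}
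Let $a$ generate $H_2(W_0(K))$, and let $\s$ be the $\Spinc$ structure with $c_1(\s)=0$. By Proposition \ref{prop:criterion}, $F_{W_0(K),\s}\neq0$.

The link $K_{p,0}$ bounds $p$ parallel copies of the core of the $2$-handle. Joining these by $p-1$ bands, we see that $J=K_{p,\pm1}$ bounds an embedded disk in $W_0(K)$. A collar of $S^3$ together with a neighborhood of this disk is a copy of $W_m(J)$, whose second homology is generated by $pa$. In particular, $m=(pa)^2=0$. A $\Spinc$ structure on $W_0(K)$ is determined by the value of $c_1$ on $pa$, so (F1) applies and gives $F_{W_0(J),\s}\neq0$. By Proposition \ref{prop:criterion}, $\nu'(J)\geq0$.
\end{proof}

\section{Computation of $\tau$ for all cables}
\label{sec:pq}

Fix $p$, and for $q$ prime to $p$ define the integer
\[
d(K,q)=p\tau(K)+\tfrac{(p-1)(q+1)}{2}-\tau(K_{p,q}).
\]
This is a renormalization of Van Cott's function $h$. The two formulas in Theorem \ref{thm:main}(1) and (2) read $d(K,q)=p-1$ and $d(K,q)=0$, respectively. The mirror of $K_{p,q}$ is $(\overline K)_{p,-q}$, so
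\begin{equation}
\label{eq:mirror}
d(K,q)+d(\overline K,-q)=p-1.
\end{equation}

\begin{lemma}[{cf.\ \cite[Section 2]{VanCott}}]
\label{lem:bands}
Let $q$ and $r$ be prime to $p$.
\begin{enumerate}
\item If $r\leq q$, then $d(K,r)\leq d(K,q)$.
\item If $r\leq2q$, then $d(K\#K,r)\leq2d(K,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The knots $K_{p,q}$ and $K_{p,r}$ differ by $(p-1)(q-r)$ band moves. By \eqref{eq:genus},
\[
\tau(K_{p,q})-\tau(K_{p,r})\leq\tfrac{(p-1)(q-r)}{2},
\]
which is (1).

For (2), set two copies of $K_{p,q}$ side by side, and join $p$ parallel strands of one to $p$ parallel strands of the other by $p$ successive band moves, nearest strands first. The first move produces $K_{p,q}\#K_{p,q}$, and the other $p-1$ turn this knot into $(K\#K)_{p,2q}$. A further $(p-1)(2q-r)$ moves lead to $(K\#K)_{p,r}$. Therefore
\[
2\tau(K_{p,q})-\tau\big((K\#K)_{p,r}\big)\leq\tfrac{(p-1)(2q-r+1)}{2},
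\]
which is (2), since $\tau(K\#K)=2\tau(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $r=pn+1\leq q$ with $n$ negative enough for Proposition \ref{prop:upper} to apply. Since $\tau(K_{p,r})\leq\nu'(K_{p,r})+1$, that proposition and Lemma \ref{lem:bands}(1) give
\begin{equation}
\label{eq:key}
d(K,q)\geq d(K,r)\geq p\big(\tau(K)-\nu'(K)\big)-1.
\end{equation}
In particular, $d\geq-1$ for every knot and every $q$. Applying this to $K\#K$ in Lemma \ref{lem:bands}(2), we find $2d(K,q)\geq-1$. As $d(K,q)$ is an integer,
\begin{equation}
\label{eq:nonneg}
d(K,q)\geq0\qquad\text{for all $K$ and $q$.}
\end{equation}

If $\varepsilon(K)=1$, then $\tau(K)-\nu'(K)=1$, so $d(K,q)\geq p-1$ by \eqref{eq:key}. By \eqref{eq:mirror} and \eqref{eq:nonneg}, equality holds. This proves (1).

If $\varepsilon(K)=-1$, then $\varepsilon(\overline K)=1$, so $d(K,q)=0$ by (1) and \eqref{eq:mirror}. This proves (2).

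If $\varepsilon(K)=0$, then $\tau(K)=\nu'(K)=0$ by Lemma \ref{lem:I}. For $q<0$, Lemma \ref{lem:bands}(1) and Proposition \ref{prop:lower} give
\[
0\leq d(K,q)\leq d(K,-1)=-\tau(K_{p,-1})\leq-\nu'(K_{p,-1})\leq0.
\]
The same holds for $\overline K$, so $d(K,q)=p-1$ for $q>0$ by \eqref{eq:mirror}. These are the values stated in (3). Taking $K$ to be the unknot shows that they equal $\tau(T_{p,q})$.
\end{proof}

\section{Computation of $\varepsilon$ for all cables}
\label{sec:epsilonpq}

\begin{lemma}
\label{lem:monotone}
Suppose that the knots $J$ and $J'$ are joined by a connected cobordism $\Sigma$ of genus $g$, and that $\tau(J')=\tau(J)+g$. Then $\varepsilon(J)\leq\varepsilon(J')$.
\end{lemma}

\begin{proof}
In each of its three cases, Theorem \ref{thm:main} gives
\begin{equation}
\label{eq:twocables}
\varepsilon(J)=4\tau(J)-\tau(J_{2,1})-\tau(J_{2,-1}),
\end{equation}
and likewise for $J'$. Take two parallel copies of $\Sigma$, using a normal framing that extends the Seifert framings of its ends, and insert a half twist between them along an arc from $J$ to $J'$. The result is a connected cobordism from $J_{2,\pm1}$ to $J'_{2,\pm1}$. It double covers $\Sigma$, so it has genus $2g$. Thus, in passing from $J$ to $J'$, the term $4\tau$ in \eqref{eq:twocables} grows by $4g$, while each subtracted term grows by at most $2g$.
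\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ep}]
Suppose that $\varepsilon(K)=1$, and choose $r=pn+1\leq q$ as in Proposition \ref{prop:upper}. That proposition and Theorem \ref{thm:main} give
\[
\nu'(K_{p,r})\leq p(\tau(K)-1)+\tfrac{(p-1)(r+1)}{2}=\tau(K_{p,r})-1,
\]
so $\varepsilon(K_{p,r})=1$. By Theorem \ref{thm:main}, the band cobordism from $K_{p,r}$ to $K_{p,q}$ satisfies the hypothesis of Lemma \ref{lem:monotone}. Hence $\varepsilon(K_{p,q})=1$. Mirroring gives the case $\varepsilon(K)=-1$.

Suppose that $\varepsilon(K)=0$. Proposition \ref{prop:lower}, applied to $K$ and to $\overline K$, shows that $\nu(K_{p,\pm1})\leq0\leq\nu'(K_{p,\pm1})$. So $\varepsilon(K_{p,\pm1})=0$ by Lemma \ref{lem:I}. For $q>1$, Lemma \ref{lem:monotone} applies to the band cobordism from $K_{p,1}$ to $K_{p,q}$, and gives $\varepsilon(K_{p,q})\geq0$. Since $\tau(K_{p,q})\neq0$, we must have $\varepsilon(K_{p,q})=1$. Mirroring gives $\varepsilon(K_{p,q})=-1$ for $q<-1$. These values hold in particular when $K$ is the unknot, so they equal $\varepsilon(T_{p,q})$.
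\end{proof}

\end{document}
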